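# The column number of Δ-modular matrices of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s(\Delta,r)$ be the maximum number of pairwise non-parallel columns of a rank-$r$, $\Delta$-modular matrix. Its value for large $r$ was known only for $\Delta\le3$. We determine it for $\Delta=4$, for $\Delta=5$, and for every sufficiently large $\Delta$, where the answer depends on $\Delta$ modulo $4$. For every $\Delta$, we show that $s(\Delta,r)-\binom{r+1}2$ is eventually an affine function of $r$ with slope at most $4(\Delta-1)$.

## 1. Introduction

An integer matrix with $r$ rows and rank $r$ is *$\Delta$-modular* if all its $r\times r$ minors have absolute value at most $\Delta$. The *column number* $s(\Delta,r)$ is the largest number of pairwise non-parallel nonzero columns of such a matrix.

**Previous results.** Lee, Paat, Stallknecht and Xu [LPSX] proved
$$s(\Delta,r)\ge\binom{r+1}2+(\Delta-1)(r-1).\tag{1.1}$$
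Equality holds for $\Delta=1$ (Heller [H]), for $\Delta=2$ and $r\ge6$ ([LPSX], and Oxley and Walsh [OW] for large $r$), and for $\Delta=3$ and large $r$ (Paat, Walsh and Xu [PWX]). Averkov and Schymura [AS] found better constructions for $\Delta\in\{4,8,16\}$.

For fixed $\Delta\ge4$ and large $r$, the best upper bound was $\binom{r+1}2+80\Delta^7r$, due to Paat, Stallknecht, Walsh and Xu [PSWX]. Bounds of order $\Delta r^2$ were recently proved by Pribytkova, Gribanov, Taletskii and Moiseev [PGTM] and by Kroeker and Lund [KL]. Kriepke and Schymura [KS] determined $s(\Delta,2)$ for large $\Delta$.

**New results.**

**Theorem 1.** *There is an absolute constant $\Delta_0$ such that, if $\Delta=4$ or $\Delta\ge\Delta_0$, then for all sufficiently large $r$,*
$$s(\Delta,r)=\binom{r+1}2+\begin{cases}\Delta(r-1)-1&\text{if }\Delta\equiv0\pmod4,\\(\Delta-1)(r-1)+1&\text{if }\Delta\equiv1\pmod4,\\(\Delta-1)(r-1)&\text{if }\Delta\equiv2,3\pmod4.\end{cases}$$
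*Moreover, $s(5,r)=\binom{r+1}2+4(r-1)+2$ for all sufficiently large $r$.*

**Theorem 2.** *For every $\Delta\ge1$ there are integers $c(\Delta)$ and $b(\Delta)$, with $\Delta-1\le c(\Delta)\le4(\Delta-1)$, such that for all sufficiently large $r$,*
$$s(\Delta,r)=\binom{r+1}2+c(\Delta)(r-1)+b(\Delta).$$

The displayed formula in Theorem 1 is a lower bound for all $\Delta\ge4$ and $r\ge3$. Lee et al. conjectured that there are at most $\binom{r+1}2+(\Delta-1)r$ nonzero columns that are distinct up to sign. Their conjecture therefore fails for every multiple $\Delta$ of $4$ once $r\ge\Delta+2$.

We do not compute $\Delta_0$ or the rank thresholds, and we do not evaluate $c(\Delta)$ and $b(\Delta)$ for $6\le\Delta<\Delta_0$. The case $\Delta=5$ shows that the general formula does have small exceptions.

**Method.** We reduce the problem to one about difference sets of lattice point configurations. The reduction follows the matroid framework of [GN, GNW, PSWX, PWX]. The main tool is an inequality for the fibres of a projection (Lemma 3.2). Its proof uses residue classes modulo a basis of maximum determinant, an idea from [AS]. We then classify the configurations for which this inequality is nearly tight.

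## 2. Configurations and constructions

Subspaces spanned by lattice vectors, and quotients by such subspaces, carry the induced lattices. Let $Q$ be a finite set of lattice vectors. We write $Q/W$ for its image, as a set, modulo a subspace $W$, and $Q/v$ for $Q/\mathbb Rv$. Let $\varepsilon(Q)$ be the number of lines through $0$ spanned by elements of $Q$. Let $\delta(Q)$ be the largest absolute determinant of a basis of $\operatorname{lin}Q$ chosen from $Q$, computed in the lattice of $\operatorname{lin}Q$. In rank zero, $\delta=1$.

Block triangular determinants give
$$\delta(Q)\ge\delta(Q_0)\,\delta(Q/\operatorname{lin}Q_0)\qquad(Q_0\subseteq Q).\tag{2.1}$$
By Cramer's rule, the coordinates of an element of $Q$ in any basis from $Q$ are quotients of integers of absolute value at most $\delta(Q)$. Thus $|Q|$ is bounded in terms of $\delta(Q)$ and the rank. By multilinearity, adding lattice points of $\operatorname{conv}(Q\cup-Q)$ does not change $\delta(Q)$.

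A *configuration* is a finite nonempty set $P$ of lattice points. Its *edges* are the differences of distinct points. Put
$$V(P)=\operatorname{lin}(P-P),\qquad D(P)=\delta(P-P),\qquad\nu(P)=|P|-\dim P-1.$$
Both $D$ and $\nu$ are monotone under inclusion. For $S\subseteq P$, write $P/S=P/V(S)$. A *simplex* is an affinely independent configuration, and a *circuit* is a minimal affinely dependent one. Define
$$c(\Delta)=\sup\{\nu(P):D(P)\le\Delta\}.$$
For a given $\Delta$, call $P$ *extremal* if $D(P)\le\Delta$ and $\nu(P)=c(\Delta)$. An extremal configuration contains every lattice point of its convex hull.

For a real vector $a$ with sum zero, let $\|a\|$ be the sum of its positive entries. Part (a) of the next lemma is essentially [PWX, Lemma 2.4].

**Lemma 2.1.**

(a) *Let $B$ be a simplex and $u=\sum_{x\in B}a_xx$ a lattice vector, where $\sum a_x=0$. Then $D(B)a_x\in\mathbb Z$ for all $x$, and $\delta((B-B)\cup\{u\})\ge D(B)\|a\|$. If the left side is $1$, then $u\in B-B$.*

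(b) *A circuit $C$ with primitive integer affine relation $\lambda$ has $D(C)\ge\|\lambda\|\ge\max(2,|C|/2)$. In particular, a configuration with $D=1$ is a simplex.*

(c) *A circuit with $D=2$ is lattice-equivalent to $\{-1,0,1\}$ or $\{0,1\}^2$.*

*Proof.* Every spanning tree on $B$ is a basis of $V(B)$ with determinant $\pm D(B)$. The coefficient of $u$ on a tree edge is $\pm\sum_{x\in S}a_x$, where $S$ is one side of that edge. Exchanging this edge for $u$ proves (a).

For (b), choose the sign of $\lambda$ so that $\lambda_x,\lambda_y>0$ for two distinct points $x,y$. Apply (a) to $B=C\setminus\{y\}$ and $u=y-x$. It shows that $\lambda_y$ divides $D(B)$ and that $D(C)\ge D(B)\|\lambda\|/\lambda_y$. If $D(C)=2$, then $\|\lambda\|=2$ and $\lambda_x=\lambda_y=D(B)=1$, which gives (c). ∎

A *$\Delta$-pair* $(P,Q)$ consists of a configuration $P$ and a finite lattice set $Q$ with $P-P\subseteq Q\subseteq V(P)$ and $\delta(Q)\le\Delta$. With $d=\dim P$, put
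$$\beta(P,Q)=\varepsilon(Q)-\binom{d+1}2-\nu(P)(d-1).$$
For $r=d+k$ we have the identity
$$\varepsilon(Q)+k|P|+\binom k2=\binom{r+1}2+\nu(P)(r-1)+\beta(P,Q).\tag{2.2}$$

**Lemma 2.2.** *For every $\Delta$-pair and every $r\ge d$, the number (2.2) is at most $s(\Delta,r)$.*

*Proof.* Take $P\subseteq\mathbb Z^d$ and new unit vectors $z_1,\dots,z_k$. Use the columns $Q$, $z_i-p$ for $p\in P$, and $z_i-z_j$. They have (2.2) directions.

In a basis, the columns $z_i-z_j$ form a forest, and contracting them preserves the absolute determinant. For each remaining $z_i$, subtract one basis column $z_i-p$ from the others involving $z_i$. Expansion leaves a determinant of $d$ vectors in $Q$. ∎

We use three examples, each with $Q=P-P$.

**Segments.** The set $P=\{0,\dots,\Delta\}$ has $D=\Delta$, $\nu=\Delta-1$ and $\beta=0$. This gives (1.1).

**Boxes.** For $t\ge1$ and $\eta\in\{0,1\}$, let
$$P=\{(i,j,h)\in\{0,1\}^2\times\mathbb Z:\ \eta ij\le h\le t+\eta ij\}.$$
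Replace $h$ by $h-\eta(i+j)/2$, which preserves determinants. Differences over $(\pm1,0)$ and $(0,\pm1)$ now have $|h|\le t+\eta/2$. All other differences have $|h|\le t$.

Expand a determinant of three differences along the last coordinate. If both diagonal directions occur among their projections, its absolute value is at most $4t+\eta$. Otherwise all cofactors have absolute value at most $1$, giving the bound $3t+3\eta/2\le4t+\eta$. There are $8t+5+2\eta$ directions, so
$$D\le4t+\eta,\qquad\nu=4t,\qquad\beta=2\eta-1.$$

**A product of triangles.** Let $T=\{(0,0),(1,0),(0,1)\}$, $H=T-T$ and $P=T\times T$. Expand a determinant of four vectors of $H\times H$ along the first two coordinates. Each of the six terms has absolute value at most $1$. At least one vanishes, because $H$ has only three directions. Hence $D\le5$, $\nu=4$, $\varepsilon(Q)=24$ and $\beta=2$.

These examples give all the lower bounds in Theorem 1. Lemma 2.2 and the known value of $s(2,r)$ also show that $c(2)=1$.

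## 3. The fibre inequality

Let $R$ be a configuration with $D(R)=n$. Fix a basis of edges with determinant $\pm n$, and let $\Lambda$ be the lattice it generates. The *classes* of $R$ are its nonempty intersections with cosets of $\Lambda$. An edge is *internal* if its ends lie in one class.

**Lemma 3.1.**

(a) *Every independent set of internal edges extends to a basis of $V(R)$ consisting of internal edges. Each such basis generates $\Lambda$.*

(b) *Every class is a simplex, and there are at most $\min(n,\nu(R)+1)$ classes.*

(c) *If classes $A,B$ satisfy $V(A)\cap V(B)\ne0$, then an edge of $A$ equals an edge of $B$.*

*Proof.* The internal edges include the chosen basis. Any basis of internal edges has absolute determinant divisible by $n$ and at most $n$. This proves (a). It also shows that the internal edges have $\delta=1$ relative to $\Lambda$, so classes are simplices by Lemma 2.1(b). There are $n$ cosets, and $\sum_A(|A|-1)\ge\dim R$. This proves (b).

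For (c), work relative to $\Lambda$. By (2.1), $B/V(A)$ is a simplex. Its dimension is less than $\dim B$, so an edge of $B$ lies in $V(A)$. Apply Lemma 2.1(a). ∎

Now let $(P,Q)$ be a $\Delta$-pair, with $Q=P-P$ unless otherwise specified. Let $v\in V(P)$ be primitive. Choose lattice coordinates in which $v$ is the last unit vector, and call the last coordinate *height*. Put
$$R=P/v,\qquad n=D(R).$$
For $x\in R$, let $P_x$ be the fibre over $x$. Let $\ell_x$ be the length, and $\mu_x$ the midpoint, of its range of heights. Write $\ell(S)=\sum_{x\in S}\ell_x$. Then
$$\nu(P)\le\nu(R)+\ell(R)-1.\tag{3.1}$$
Equality holds if $P$ is extremal, since its fibres are intervals.

Let $e_1,\dots,e_k$ be a basis of $V(R)$ with determinant $\pm m$, and let $e_0=\sum u_ie_i$. For each $i\ge0$, choose a nonempty set of vectors of $Q$ over $e_i$. Let its range of heights have length $L_i$ and midpoint $M_i$. Lifts with heights $h_i$ have determinant $\pm m(h_0-\sum u_ih_i)$. Choosing extreme heights gives
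$$L_0+\sum_{i\ge1}|u_i|L_i+2\Bigl|M_0-\sum_{i\ge1}u_iM_i\Bigr|\le\frac{2\Delta}m.\tag{3.2}$$
We allow $e_0=0$ and $e_0=e_i$. For a difference $x-y$ in $R$, the default choice of lifts is $P_x-P_y$, which has length $\ell_x+\ell_y$. Inequality (3.2) also holds for a basis of a subspace of $V(R)$, since extending that basis by edges cannot decrease $m$.

**Lemma 3.2.**

(a) *Every simplex $B\subseteq R$ satisfies $D(R/B)\,\ell(B)\le\Delta$. In particular, $n\ell_x\le\Delta$ for all $x$.*

(b) *Every class $A$ satisfies $n\ell(A)\le\Delta$. Hence $\ell(R)\le\Delta$ and $n\ell(R)\le(\nu(R)+1)\Delta$.*

(c) *Suppose $R$ is not a simplex. Let $R_0$ be the union of its circuits, and let $Z=R\setminus R_0$. Every class $A$ of $R_0$ satisfies $D(R_0)\,\ell(A\cup Z)\le\Delta$. Hence $\ell(R)+\ell(Z)\le\Delta$.*

(d) *Let $B\subseteq R$ be a simplex and $0\ne u=\sum_{x\in B}a_xx\in Q/v$, where $\sum a_x=0$. Then*
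$$\|a\|\bigl(\ell(B)+\ell(B\setminus\operatorname{supp}a)\bigr)\le2\Delta/D(B).$$
*If equality holds and the positive entries of $a$ are exactly $a_x=a_{x'}=1$, then $\ell_x=\ell_{x'}$. The same holds for the negative entries.*

*Proof.* Suppose a spanning path of a simplex $B$ extends to a basis of edges with determinant $\pm m$. Take $e_0$ to be the difference of the ends of the path. Then (3.2) gives $m\,\ell(B)\le\Delta$. This proves (a), and with Lemma 3.1 it proves (b).

For (c), put $n_0=D(R_0)\ge2$. Extend a path on $A$ to a maximum basis of $R_0$, and continue the path through $Z$. This gives the first assertion. Summing over all $n_0$ cosets, including empty ones, gives $\ell(R_0)+n_0\ell(Z)\le\Delta$.

For (d), use a path that visits the positive support of $a$, then its zeros, then its negative support. Let $\deg x$ be the sum of the absolute coefficients of $u$ on the path edges at $x$. By (3.2),
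$$\sum_x\ell_x\deg x\le2\Delta/D(B).$$
Average this with the inequality for the path in which the positive and negative blocks are each reversed. The average of $\deg x$ is $\|a\|$ on the support and $2\|a\|$ off it. If equality holds in (d), it holds for every such path. Swapping $x$ and $x'$ then gives $\ell_x+3\ell_{x'}=3\ell_x+\ell_{x'}$. ∎

Say that $P$ has *parallel edges* if two different two-element subsets have parallel differences. Their union $S$ is then affinely dependent, so
$$\dim S\le2,\qquad D(P/S)\le D(P)/2.\tag{3.3}$$
If $P$ has no parallel edges, projection along an edge identifies exactly one pair of points. It therefore preserves $\nu$ and does not increase $D$.

**Corollary 3.3.** *Every configuration satisfies $\nu(P)\le4(D(P)-1)$.*

*Proof.* Use induction on dimension, starting from a point. We may assume that $P$ has parallel edges. Put $\Delta=D(P)$ and take $S$ as in (3.3). Applying (3.1) and Lemma 3.2(b) at most twice gives
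$$\nu(P)\le\nu(P/S)+2(\Delta-1)\le4(\Delta/2-1)+2(\Delta-1)\le4(\Delta-1).\qquad∎$$

**The case $n=2$ and $\nu(R)=1$.** Here $R_0=X\cup Y$ is a circuit, where $X=\{x_1,x_2\}$, $Y=\{y_1,y_2\}$ and $x_1+x_2=y_1+y_2$. It is either a unit *square* or a *segment* with $y_1=y_2=y$. Its classes are $X$ and $Y$, so
$$\ell(X\cup Z)\le\Delta/2,\qquad\ell(Y\cup Z)\le\Delta/2.\tag{3.4}$$
Consider a path $x_2,x_1,Z,y_1,y_2$, omitting the last edge if $y_1=y_2$. Its edges satisfy a relation with coefficient $1$ on $x_2x_1$ and $y_1y_2$, and coefficient $2$ elsewhere. Apply (3.2), ordering $X$ and $Y$ to make the left side largest. With $\kappa=\mu_{x_1}+\mu_{x_2}-\mu_{y_1}-\mu_{y_2}$, we obtain
$$2\ell(R)+2\ell(Z)+|\ell_{x_1}-\ell_{x_2}|+|\ell_{y_1}-\ell_{y_2}|+2|\kappa|\le2\Delta.\tag{3.5}$$

## 4. Proof of Theorem 2

Fix $\Delta$ and put $c=c(\Delta)$. In this section, "bounded" means bounded in terms of $\Delta$. For a matroid $N$, let $\varepsilon(N)$ be its number of points. A *spanning clique* of $N$ is a restriction isomorphic to $M(K_{r(N)+1})$.

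**Lemma 4.1.** *There is $d_0=d_0(\Delta)$ with the following property. Let $A\subseteq\mathbb Z^r$ consist of pairwise non-parallel vectors, have rank $r$ and a spanning clique, and satisfy $\delta(A)\le\Delta$.*

(a) *If $r>d_0$, then $|A|\le\binom{r+1}2+\nu(P)(r-1)+\beta(P,Q)$ for some $\Delta$-pair with $\dim P\le d_0$.*

(b) *There is a subspace $W$ of dimension at most $d_0$ such that $\varepsilon(N)-\varepsilon(N/e)\le r(N)+c$ whenever $N\subseteq A$ and $e\in N\setminus W$.*

*Proof.* We describe columns up to sign. By unique representability of cliques [O, Proposition 6.6.5], there are affinely independent points $x_0,\dots,x_r$, called vertices, such that the clique columns are $\alpha_{ij}(x_i-x_j)$ with $\alpha_{ij}>0$.

Cramer's rule in a star basis gives $\alpha_{ij}/\alpha_{ik}\le\Delta$. Hence $\alpha_{\max}/\alpha_{\min}\le\Delta^2$. Write any column as $\sum a_ix_i$ with $\sum a_i=0$. Cramer's rule in tree bases shows that each nonzero $|a_i|$ is at least $\alpha_{\min}/\Delta$, and that $\|a\|\le\Delta\alpha_{\max}$. Thus every column has bounded support.

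We construct a bounded vertex set $S$ in three steps, starting with $S=\{x_0\}$.

*Step 1.* Suppose that adding one vertex and the support of one column gives a set $S'$ with $\delta((A\cap V(S'))/V(S))\ge2$. Replace $S$ by $S'$. This at least doubles $\delta(A\cap V(S))$, so it happens at most $\log_2\Delta$ times.

When the process stops, every such quotient has $\delta=1$. Its clique multipliers are then equal, and Lemma 2.1(a) applies to its other vectors. Use the same added vertex for all columns and rescale the $x_i$ by a common factor. Every column is then congruent modulo $V(S)$ to $0$ or to some $x_i-x_j$.

*Step 2.* Consider columns $x_i-x_j+q$ with $x_i,x_j\notin S$ and $0\ne q\in V(S)$. Each such $q$ is a lattice vector, and Cramer's rule leaves boundedly many possibilities for it.

No $\Delta+1$ of these columns have the same $q$ and disjoint pairs $\{i,j\}$. Otherwise, join them into a cycle using clique columns. The resulting independent columns sum to $(\Delta+1)q$, which gives a nonzero determinant divisible by $\Delta+1$.

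A bounded vertex set therefore meets all these pairs. Add it to $S$. The columns outside $V(S)$ are now exactly
$$x_i-x_j\quad(x_i,x_j\notin S),\qquad x_i-p\quad(x_i\notin S,\ p\in P_i),$$
where $S\subseteq P_i\subseteq\operatorname{aff}S$. Each $P_i$ is a translate of a configuration.

*Step 3.* Call $P_i$ the *type* of $x_i$. By Cramer's rule there are boundedly many types. While some type is shared by at most $|S|$ vertices, add those vertices to $S$. This adds the same points to each remaining $P_i$ and reduces the number of types. At the end, $|S|$ is bounded and every remaining type occurs more than $|S|$ times.

Put $W=V(S)$. For a type $P$, let $Q=(A\cap W)\cup(P-P)$. In a basis from $Q$, replace each difference $p-p'$ by the columns $x_i-p$ and $x_i-p'$, using a different vertex of type $P$ each time. This shows that $\delta(Q)\le\Delta$. Taking a largest type and using (2.2) proves (a).

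For (b), choose $x_i\notin S$ in the support of $e$. Let $C$ be the set of columns whose support contains $x_i$. It has rank $r$ and size $r+\nu(P_i)\le r+c$. Every matroid line through $e$ has at most one point outside $C$. Hence
$$\varepsilon(N)-\varepsilon(N/e)\le|N\cap C|\le r(N)+c.\qquad∎$$

We use three published theorems, in the forms quoted in [PWX, Section 3]. Each concerns matroids with no $U_{2,l+2}$-minor, for a fixed $l\ge2$.

* **[GNW, Theorem 6.3].** Let $p$ be a real quadratic with positive leading coefficient, and let $k,s\ge1$. Every such matroid of sufficiently large rank $r$ with more than $p(r)$ points has a minor $N$ with $r(N)\ge k$ and $\varepsilon(N)>p(r(N))$ for which one of the following holds. Either $N$ has a spanning clique, or $N$ is vertically $s$-connected and has an independent set of $s$ elements $e$ satisfying $\varepsilon(N)-\varepsilon(N/e)>p(r(N))-p(r(N)-1)$.
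* **[GW, Theorem 2.1].** For every $t$ there is $\gamma$ such that $\varepsilon(N)>\gamma\,r(N)$ forces an $M(K_t)$-minor.
* **[GN, Corollary 8.6].** For $m>s>1$ there is $t$ with the following property. If $N$ is vertically $s$-connected, has an $M(K_t)$-minor, and $X\subseteq E(N)$ has rank less than $s$, then $N$ has a rank-$m$ minor $N'$ with a spanning clique such that $N'|X=N|X$.

The matroids of $\Delta$-modular matrices form a minor-closed class by (2.1). Their lines are bounded, so these theorems apply.

Enlarge $d_0$ so that some extremal configuration has dimension at most $d_0$. Let $b$ be the maximum of $\beta(P,Q)$ over $\Delta$-pairs with $P$ extremal and $\dim P\le d_0$. Put
$$p(r)=\binom{r+1}2+c(r-1)+b.$$
Lemma 2.2 gives $s(\Delta,r)\ge p(r)$ for $r\ge d_0$. Suppose the inequality is strict for arbitrarily large $r$.

Apply [GNW] with $s=(d_0+1)(2\Delta(c+1)+1)+1$ and $k$ large, and simplify the resulting minor $N$. Since $\beta$ is bounded in bounded dimension, Lemma 4.1(a) excludes a spanning clique. So $N$ is vertically $s$-connected and has $d_0+1$ independent elements $e$ with
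$$\varepsilon(N)-\varepsilon(N/e)>r(N)+c.$$

Fix such an $e$. From each line through $e$, remove $e$ and one other point, and let $F$ be the set of remaining points. Then $|F|=\varepsilon(N)-\varepsilon(N/e)-1$. Thus $F$ has nullity at least $c+1$ in $N/e$.

A circuit of size $j\ge3$ in $(N/e)|F$ gives a rank-$j$ spike with tip $e$. By [PSWX, Proposition 2.1], a $\Delta$-modular spike has rank at most $2\Delta$. A union $F'$ of $c+1$ fundamental circuits of $(N/e)|F$ therefore has at most $2\Delta(c+1)$ elements. Let $N_e$ be the union of the lines joining $e$ to $F'$. Then
$$\varepsilon(N_e)-\varepsilon(N_e/e)\ge1+|F'|>r(N_e)+c.$$

The union $X$ of these $d_0+1$ sets $N_e$ has rank less than $s$. By [GW] and [GN], $N|X$ is a restriction of a simple minor with a spanning clique. Lemma 4.1(b) now places $d_0+1$ independent elements in a subspace of dimension at most $d_0$, a contradiction.

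Together with (1.1) and Corollary 3.3, this proves Theorem 2. By Lemma 2.2, the dimension restriction in the definition of $b$ can now be dropped:
$$b(\Delta)=\max\{\beta(P,Q):(P,Q)\text{ is a }\Delta\text{-pair with }P\text{ extremal}\}.\tag{4.1}$$

## 5. The structure of extremal configurations

Call $P$ *thin* if $D(P/v)\le2$ for some primitive $v\in V(P)$. When $\Delta=5$, call $P$ *exceptional* if $\nu(P)=4$ and $P$ contains a lattice-equivalent copy of $T\times T$.

**Theorem 5.1.** *If $\Delta\in\{4,5\}$ or $\Delta$ is sufficiently large, then every extremal configuration is thin or exceptional.*

The examples of Section 2 give $c=c(\Delta)\ge\max(4,\Delta-1)$ in these cases.

### 5.1. It suffices to treat configurations with parallel edges

Assume the theorem for configurations with parallel edges. Let $P$ be a counterexample of least dimension, so that $P$ has no parallel edges. For a primitive $u$ parallel to an edge, $P'=P/u$ is extremal. Hence $P'$ is thin or exceptional.

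Suppose a primitive vector $v$ occurs $k\ge2$ times as an edge of $P'$. Lift these edges to edges $\hat v+j_iu$ of $P$. The integers $j_i$ are distinct, say $j_1<\dots<j_k$. By (2.1),
$$(k-1)D(P'/v)\le\Delta.\tag{5.1}$$
If $P'$ is exceptional, an edge of one factor gives $k=3$ and $D(P'/v)\ge D(\{0,1\}\times T)\ge3$, where the last bound is Lemma 3.2(b). This contradicts (5.1).

So $P'$ is thin. Choose $v$ with $D(R)\le2$, where $R=P'/v$. By (3.1), we may take $k=\ell(R)=c+1-\nu(R)\ge c$. Then (5.1) forces $D(R)=1$, and so $k=c+1\ge\max(5,\Delta)$.

Project $P$ along $\hat v+j_1u$. The result is fibred over $R$ with total fibre length at most $\Delta\le k$. The $i$th lifted edge has height difference at least $i-1$. Hence edges $3,\dots,k$ lie over one point of $R$. Symmetrically, so do edges $1,\dots,k-2$. Since $k\ge5$, all of them lie over one point.

Thus one plane contains at least five points of $P$. Two of them are congruent modulo $2$, and their midpoint belongs to $P$. This gives parallel edges, a contradiction.

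### 5.2. Three lemmas

**Lemma 5.2.** *In the notation of Section 3, suppose a simplex $B\subseteq R$ has $\ell(B)\ge\Delta/k$ for a positive integer $k$. Then $\nu(R)\le320k^3$.*

*Proof.* Extend $B$ so that it spans $R$ affinely. For $y\in R\setminus B$ and $x_0\in B$, apply Lemma 3.2(d) to $y-x_0$. Its coefficients satisfy $D(B)\|a\|\le2k$ and $D(B)a_x\in\mathbb Z$. Thus $y$ lies in the affine hull of at most $5k$ points of $B$.

We may assume $\nu(R)\ge8k$. Some $F\subseteq B$ with $|F|\le40k^2$ then spans $8k$ points of $R\setminus B$. Put $B'=B\setminus F$. If $B'\ne\emptyset$, projection along $V(B')$ is injective on $\operatorname{aff}F$. Hence $\nu(R/B')\ge8k$, and Corollary 3.3 gives $D(R/B')>2k$.

By Lemma 3.2(a), $\ell(B')<\Delta/(2k)$. So some $x\in F$ has $\ell_x>\Delta/(80k^3)$. It follows that $n<80k^3$, and Corollary 3.3 finishes the proof. ∎

Asymptotic notation below refers to sequences with $\Delta\to\infty$.

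**Lemma 5.3.** *Suppose $D(P)\le\Delta$ and $|P|-|P/W_0|=\Omega(\Delta)$, where $\dim W_0\le2$. Then, along a subsequence, there are primitive vectors $v\in V(P)$ with $\nu(P/v)=o(\Delta)$.*

*Proof.* Otherwise there is $\eta>0$ such that, eventually, $\nu(P/v)\ge\eta\Delta$ for all $v$. Fix an integer $m>8/\eta$.

Distinct elements of $P-P$ are incongruent modulo $m$. Indeed, if $u-u'=jv$ with $v$ primitive and $j\ge m$, then $jD(P/v)\le2\Delta$, so $\nu(P/v)\le8\Delta/m<\eta\Delta$. Thus a $k$-dimensional subspace contains at most $m^k$ elements of $P-P$, and a $k$-dimensional flat contains at most $m^k$ points of $P$.

Some nonzero $u_1\in W_0$ therefore occurs $\Omega(\Delta)$ times as an edge. Put $S_1=\{p\in P:p+u_1\in P\}$. Lemma 5.2, applied in the direction of $u_1$, gives $\dim S_1=o(\Delta)$.

For a subspace $W$ spanned by edges of $P$, put $\delta_W=\delta((P-P)\cap W)$. By (2.1) and Corollary 3.3, every $S\subseteq S_1$ satisfies
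$$|S/W|\le\nu(P/W)+\dim S_1+1\le4\Delta/\delta_W+o(\Delta).\tag{5.2}$$
For each fixed $K$, the set $S_1$ eventually contains $K$ points that are affinely independent modulo $u_1$. These points and their translates by $u_1$ have $D\ge K$ by Lemma 3.2(b). So there is a $K$-dimensional subspace $W_K$, spanned by edges, with $\delta_{W_K}\ge K$.

We now build cubes, as in Szemerédi's cube lemma. We claim that for every fixed $j$ there are independent vectors $u_1,\dots,u_j$ and a set $S_j\subseteq S_1$ of size $\Omega(\Delta)$ such that
$$S_j+\{0,u_1\}+\dots+\{0,u_j\}\subseteq P.$$
Given these, put $U=\operatorname{lin}(u_1,\dots,u_j)$. Let $S$ contain one point of $S_j$ from each coset of $U$ that meets $S_j$. Then $|S|\ge\gamma\Delta$ for a constant $\gamma>0$.

Take $W=U+W_K$ with $K\ge16/\gamma$. By (5.2), eventually $|S/W|\le|S|/2$. Hence $\Omega(\Delta)$ pairs in $S$ have their difference in $W\setminus U$. One such difference $u_{j+1}$ occurs $\Omega(\Delta)$ times. Set $S_{j+1}=\{p\in S:p+u_{j+1}\in S\}$. This proves the claim.

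All vectors $\sum_{i\le j}\pm u_i$ lie in $P-P$. If $j$ is a power of $2$, a Hadamard matrix gives $\delta_U\ge j^{j/2}$. Now (5.2) yields
$$|S_1|/m^j\le|S_1/U|\le4\Delta/j^{j/2}+o(\Delta).$$
For a large fixed $j$, this contradicts $|S_1|=\Omega(\Delta)$. ∎

The next lemma is the equality case of Lemma 3.2(b).

**Lemma 5.4.** *Let $D(R)=n$, and let $w_x\ge0$ be real weights on $R$ with sum $n$. Suppose that*
$$w_x+w_y+\sum_i|u_i|(w_{p_i}+w_{q_i})\le2\tag{5.3}$$
*whenever the edges $p_i-q_i$ form a basis of determinant $\pm n$, and $x,y\in R$ satisfy $x-y=\sum u_i(p_i-q_i)$. Then $n\le2$.*

*Proof.* Take $R$ full-dimensional and suppose $n\ge3$. As in Lemma 3.2(b), each class has weight at most $1$. So all $n$ cosets of $\Lambda$ meet $R$, and each class $A$ has weight exactly $1$. Put $o_A=\sum_{x\in A}w_xx$.

Call a linear functional $\psi$ *admissible* if $|\psi(p-q)|\le w_p+w_q$ for every edge $p-q$ in some basis of internal edges. By (5.3), the intervals
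$$J_x=[\psi(x)-w_x,\ \psi(x)+w_x]$$
then lie in a common interval $J$ of length $2$.

Say that $\psi$ *tiles* a class $A$ in the order $x_1,\dots,x_k$ if $\psi(x_{i+1}-x_i)=w_{x_i}+w_{x_{i+1}}$ for all $i$. If $\psi$ is also admissible, these intervals lie end to end and fill $J$. The midpoint of $J$ is then $\psi(o_A)$.

The internal edges with $w_p+w_q>0$ span $V(R)$. Suppose we prescribe $\psi$, within the allowed bounds, on independent internal edges spanning a subspace $W$. Its admissible extensions then contain a nonempty open subset of all its extensions. Consequently:

(∗) *A vector on which all admissible extensions agree lies in $W$.*

We also use the fact that every edge has coordinates in $[-1,1]$ in a basis of determinant $\pm n$.

*Step 1: distinct classes satisfy $V(A)\cap V(B)=0$.* Otherwise Lemma 3.1(c) gives $x-x'=y-y'\ne0$ with $x,x'\in A$ and $y,y'\in B$. By symmetry, assume $w_y+w_{y'}\ge w_x+w_{x'}$. Tile $A$ from $x'$ to $x$. For every admissible extension,
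$$\psi(y-y')+w_y+w_{y'}\ge2.$$
So $J_y$ and $J_x$ both end at the right end of $J$, and $\psi(y-x)=w_x-w_y$. By (∗), $y$ and $y'$ lie in $\operatorname{aff}A$.

Each barycentric coordinate of $A$ varies by at most $1$ on $R\cap\operatorname{aff}A$, as one sees from a tree on $A$ with the corresponding point as a leaf. Hence $y,y'\in\operatorname{conv}A$. Now $y-y'=x-x'$ forces $y=x$, a contradiction.

*Step 2: all the points $o_A$ coincide.* By Step 1, we can tile two classes $A,B$ simultaneously, in arbitrary orders. Every admissible extension has $\psi(o_A-o_B)=0$. By (∗), $o_A-o_B=a+a'$ with $a\in V(A)$ and $a'\in V(B)$. Moreover, $\psi(a)$ does not depend on the order of $A$.

Write $a=\sum_{x\in A}a_xx$ with $\sum a_x=0$. Swapping consecutive points $x,x'$ changes $\psi(a)$ by $\pm2(a_xw_{x'}-a_{x'}w_x)$, so this expression vanishes. Summing over $x'$ gives $a_x=0$. Similarly $a'=0$. Denote the common point by $o$.

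*Step 3: every weight is $0$, $1/2$ or $1$.* Suppose $x\in A$ has $0<w_x<1$. Choose a basis of internal edges containing spanning trees of $A$ and of another class $B$, with $x$ a leaf. The coordinate of the leaf edge gives an affine function $\xi$ that is $1$ at $x$, is $0$ on $A\setminus\{x\}$, and is constant on $B$. It satisfies $0\le\xi\le1$ on $R$ and $\xi(o)=w_x$.

Values of $\xi$ on one class differ by integers. If they are not integers, $\xi$ is therefore constant on that class, with value $\xi(o)=w_x$. This value occurs on $B$. Since every coset meets $R$, the set $\{0,w_x\}$ is a subgroup of $\mathbb R/\mathbb Z$. Thus $w_x=1/2$.

*Step 4.* The points of positive weight in each class $A$ are therefore $o\pm a_A$, where $a_A=0$ for at most one class. The nonzero vectors $2a_A$ are internal edges, pairwise independent by Step 1.

They are in fact independent. Otherwise one is an integer combination of at least two independent others, with nonzero coefficients, and (5.3) gives $3\le2$. So they extend to a basis of $\Lambda$.

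Choose distinct classes $A,B,C$ with $a_A,a_B\ne0$. In this basis, $a_A+a_B-a_C$ has at least two non-integral coordinates, while every $a_E$ has at most one. The coset of the lattice point $o+a_A+a_B-a_C$ therefore misses $R$, a contradiction. ∎

### 5.3. Large $\Delta$

Let $\rho=\limsup c(\Delta)/\Delta$, so $1\le\rho\le4$. Consider any sequence of extremal configurations $P$ with parallel edges such that $\Delta\to\infty$ and $\nu(P)/\Delta\to\rho$. Such sequences exist, because an extremal configuration of least dimension has parallel edges.

For $S$ as in (3.3), we have $\nu(P/S)\le(\rho/2+o(1))\Delta$. Thus $|P|-|P/S|=\Omega(\Delta)$. By Lemma 5.3, a subsequence has projections $R=P/v$ with $\nu(R)=o(\Delta)$. Now (3.1) and $\ell(R)\le\Delta$ give
$$\rho=1,\qquad\ell(R)=(1-o(1))\Delta.\tag{5.4}$$
In particular, there is a constant $C$ such that every configuration satisfies $\nu\le1.1D+C$.

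We claim that $\nu(R)$ is bounded. Otherwise pass to a subsequence with $\nu(R)\to\infty$, and hence $n\to\infty$. For positive integers $t$, consider the nonempty sets $R_t=\{x:\ell_x\ge t\}$. These have $t\le\Delta/n$. Choose a simplex $B$ greedily so that $B\cap R_t$ spans $R_t$ for each $t$. Then
$$\ell(R)=\sum_t|R_t|=\ell(B)+\sum_t\nu(R_t),$$
and $\ell(B)=o(\Delta)$ by Lemma 5.2.

If $|R_t|\ge2$, apply (3.2) to a maximum basis of $R_t$ with $e_0=e_1$. This gives $D(R_t)\le\Delta/(2t)$. Also $D(R_t)\le n$. Therefore
$$\sum_t\nu(R_t)\le1.1\int_0^{\Delta/n}\min\Bigl(n,\frac\Delta{2t}\Bigr)dt+\frac{C\Delta}n=\Bigl(1.1\cdot\frac{1+\ln2}2+o(1)\Bigr)\Delta.$$
The constant is less than $0.94$, contradicting (5.4). This proves the claim.

By (5.4) and Lemma 3.2(b), eventually $n\le\nu(R)+1$. Suppose $n\ge3$ along a subsequence. Then $\nu(R_0)=\nu(R)\ge2$, so $n_0=D(R_0)\ge3$.

The set $R_0$ is a union of $\nu(R)$ fundamental circuits, each of size at most $2n$. Its size and its determinants are therefore bounded. By Hermite normal form and Cramer's rule, it has finitely many possible lattice-equivalence types. Pass to a subsequence on which $R_0$ is fixed and the weights $n_0\ell_x/\Delta$ converge.

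Lemma 3.2(c) gives $\ell(Z)=o(\Delta)$, so the limiting weights on $R_0$ sum to $n_0$. They satisfy (5.3) by (3.2). This contradicts Lemma 5.4.

So our sequence contains thin configurations. Since $c(\Delta)/\Delta\to1$, the argument applies to every sequence of extremal configurations with parallel edges and $\Delta\to\infty$. With §5.1, this proves Theorem 5.1 for large $\Delta$.

### 5.4. The cases $\Delta=4$ and $\Delta=5$

Let $P$ be extremal, have parallel edges, and not be thin. We show that it is exceptional. Lemma 3.2 gives two restrictions.

(i) *Every edge is primitive.* Otherwise its direction has $n\le5/2$. In particular, the points of $P$ are distinct modulo $2$.

(ii) *If $\nu(P)=4$, no vector occurs four times as an edge.* Otherwise projection along it has $\ell(R)\ge4$ and $\nu(R)\le1$, so $4n\le10$.

By (i), $P$ contains a parallelogram, and no plane contains five points of $P$. The parallelogram thus contains no other lattice points. It is a unit square in suitable coordinates $(i,j)$ on its direction space $W$.

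Put $R=P/W$. By (2.1), $D(R)\le2$. Let $x_0$ be the image of the square. By *other fibres* we mean the fibres $P_x$ with $x\ne x_0$ and $|P_x|\ge2$. We have
$$4\le\nu(P)=\nu(R)+1+\sum_{x\ne x_0}(|P_x|-1).\tag{5.5}$$
Projecting $P$ along a diagonal of the square gives a configuration fibred over $R$, to which Section 3 applies. Its fibre lengths $\ell_x^\pm$ are the widths of $P_x$ with respect to $i\pm j$. In particular, $\ell^\pm_{x_0}=2$.

**Suppose $D(R)=1$.** Then $\sum_{x\ne x_0}\ell_x^\pm\le3$, so edges within fibres satisfy $|i|+|j|\le3$.

If there is only one other fibre, it has four points and $\nu(P)=4$. Two of its pairs have difference congruent to $(1,0)$ modulo $2$, and two have difference congruent to $(0,1)$. By (i) and (ii), it has edges $u=(1,\pm2)$ and $u'=(2,\pm1)$. After projection along $u$, both this fibre and the square have length at least $3$. This contradicts Lemma 3.2(b).

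Now suppose there are at least two other fibres. If $u,u'$ are edges of two different ones, then
$$\bigl|\det\bigl((1,1)\pm u,\ (1,-1)\pm u'\bigr)\bigr|\le5.$$
To see this, write the first vector as the difference of two edges joining the square to the first fibre. Do the same for the second vector, and extend these four edges to a basis.

If $u=(1,1)$, this inequality forces $u'=\pm(1,1)$, contradicting $\sum_{x\ne x_0}\ell_x^+\le3$. The other diagonal is symmetric. Thus no other fibre has an edge congruent to $(1,1)$ modulo $2$.

Each other fibre is therefore a pair with odd widths $\ell^\pm$. By (5.5) there are exactly three, each a unit segment parallel to an axis, and $\nu(P)=4$. Two of them are parallel, contradicting (ii).

**Suppose $D(R)=2$.** If $R$ were a simplex, Lemma 3.2(b) would leave no other fibres. So $\nu(R)=1$, and we use the notation $X,Y,Z$. By (3.4) and (5.5), $x_0$ lies in one of $X,Y$, and all other fibres lie over the opposite set.

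First let $R_0$ be a square, with $x_0=x_1$. Inequality (3.5) gives
$$2\ell^\pm(Y)+|\ell^\pm_{y_1}-\ell^\pm_{y_2}|+2|\kappa^\pm|\le2\Delta-6\le4.$$
Thus all $\ell^\pm_{y_k}\le1$. By (5.5), both fibres over $Y$ are axis-parallel unit segments. Consequently $\nu(P)=4$, $\Delta=5$ and $\kappa^\pm=0$. By (ii), the segments are perpendicular. Take the point over $x_2$ as origin. Since $\kappa^\pm=0$, the nine points over $R_0$ form
$$\{0,q_1,q_1+(1,0)\}+\{0,q_2,q_2+(0,1)\},$$
where $q_1,q_2,(1,0),(0,1)$ are a lattice basis of their span. Hence $P$ is exceptional.

Finally let $R_0$ be a segment. By (i), at most four points lie over $X$. Therefore $x_0=y$, exactly four points lie over $X$, and $\nu(P)=4$. Since $\ell^\pm(X)\le2$, their fibre edges are sides or diagonals of a unit square.

Assume $|P_{x_1}|\ge|P_{x_2}|$. Choose coordinates with $P_y=\{0,1\}^2\times\{0\}$ and $P_{x_1}\subseteq\{0,1\}^2\times\{1\}$. Then $P_{x_2}$ lies at level $-1$.

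* If both fibres over $X$ are pairs, their edges are congruent modulo $2$. By (ii) they are diagonals, and by (3.4) they are different diagonals. Then (3.5) gives $\kappa^\pm=0$, so their $(i,j)$-coordinates are the two diagonals of $\{0,1\}^2$.
* Otherwise, by symmetry, $P_{x_1}=T\times\{1\}$ and $P_{x_2}=\{(i,j,-1)\}$. By (i), $i$ and $j$ are odd. Inequality (3.5) gives $i-j=0$ and $|i+j-3/2|\le3/2$. So $(i,j)=(1,1)$.

In both cases $(0,0,1)$ occurs four times as an edge, contradicting (ii). This completes the proof of Theorem 5.1. ∎

## 6. Proof of Theorem 1

Let $\Delta\in\{4,5\}$ or let $\Delta$ be sufficiently large. Let $(P,Q)$ be a $\Delta$-pair with $P$ extremal, and write $c=c(\Delta)$, $d=\dim P$ and $\beta=\beta(P,Q)$. By Theorem 2, (4.1), Theorem 5.1 and the examples in Section 2, it suffices to prove the following.

* If $P$ is exceptional, then $\beta\le2$.
* If $P$ is thin, then $c\le\Delta$, with equality only if $4\mid\Delta$. Moreover, $\beta$ is at most $-1,1,0,0$ for $\Delta\equiv0,1,2,3\pmod4$, respectively.

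We may assume that $Q=-Q$ and that $Q$ contains all lattice points of its convex hull. Then $\varepsilon(Q)$ counts its primitive vectors up to sign.

**Lemma 6.1.** *Suppose $P_0\subseteq P$, $\nu(P_0)=c$ and $D(P_0)>\Delta/2$. Then $\beta(P,Q)=\beta(P_0,Q\cap V(P_0))$.*

*Proof.* Each point of $P\setminus P_0$ raises the dimension, and $\delta(Q/V(P_0))=1$ by (2.1). By Lemma 2.1(a), each $q\in Q\setminus V(P_0)$ is, up to sign, of the form $z-p$ or $z-z'+u$. Here $z,z'\in P\setminus P_0$ are distinct, $p\in\operatorname{aff}P_0$, and $u\in V(P_0)$.

In the first case, take any basis of edges of $P_0\cup\{p\}$. Replace each edge $p-p'$ by $z-p'$ and add $q$. This shows that $D(P_0\cup\{p\})\le\Delta$, so $p\in P_0$ by extremality.

In the second case, for $p'\in P_0$ we have $q+(z'-p')=z-(p'-u)$. The same argument, now adding both $q$ and $z'-p'$, gives $p'-u\in P_0$. Since this holds for every $p'\in P_0$, we have $u=0$.

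Thus $Q\setminus V(P_0)\subseteq P-P$, and (2.2) gives the result. ∎

### 6.1. Exceptional configurations

By Lemma 6.1, we may take $P=T\times T$. Let $u_1,u_2,u_3$ be the cyclically oriented edges of $T$. For $w\in H$ and $(q_1,q_2)\in Q$, the vectors $(u_1,w),(u_2,w),(u_3,w),(q_1,q_2)$ have determinant $\pm3\det(w,q_2)$. Hence $|\det(w,q_2)|\le1$ for all $w\in H$, which forces $q_2\in H$. Symmetrically $q_1\in H$. So $Q=H\times H$ and $\beta=2$.

From now on $P$ is thin, and $R=P/v$ has $n\le2$.

### 6.2. The case $n=1$

Here $R$ is a simplex, and (3.1) gives $c=\Delta-1$ and $\ell(R)=\Delta$. The boxes show that $4\nmid\Delta$.

Suppose a primitive $q\in Q$ projects to $u=\sum a_xx\notin R-R$, where $\sum a_x=0$. Then $\|a\|\ge2$. By Lemma 3.2(d), $\|a\|=2$, equality holds there, and $\ell$ vanishes off the support of $a$.

Let $X$ and $Y$ be the positive and negative supports. The vector $u$, a path on $X$ and a path on $R\setminus X$ form a basis of determinant $\pm2$. Closing either path in (3.2) gives $\ell(X),\ell(Y)\le\Delta/2$, so both equal $\Delta/2$. If $X$ or $Y$ had two points, the equality statement in Lemma 3.2(d) would give $4\mid\Delta$. Hence $u=2(x-y)$.

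The heights of $P_x-P_y$ form an interval $[\alpha,\alpha+\Delta]$. By (3.2), the height of $q$ is $2\alpha+\Delta$, which is even. This contradicts primitivity.

Thus every primitive vector of $Q$ projects into $R-R$. Apply (3.2) to a spanning path from $x$ to $y$. It shows that the heights of $Q$ over $x-y$ have range at most $\ell_x+\ell_y$. Therefore
$$\varepsilon(Q)\le1+\binom d2+(d-1)\Delta,$$
which says that $\beta\le0$.

### 6.3. The case $n=2$

By (3.1) and $c(2)=1$, we have $\ell(R)\ge\Delta-1$. Lemma 3.2(b) then gives $\nu(R)=1$, so $c=\ell(R)\le\Delta$. If $c=\Delta$, then (3.4) and (3.5) give $\ell_{x_1}=\ell_{x_2}=\Delta/4$. Hence $c=\Delta$ when $4\mid\Delta$, and $c=\Delta-1$ otherwise.

Lemma 3.2(c) gives $\ell(Z)\le1$. Delete the points of $P$ over those $z\in Z$ with $\ell_z=0$. The remainder has the same $\nu$ and has $D\ge\ell(R)>\Delta/2$, so Lemma 6.1 applies. We may thus assume that $Z=\emptyset$, or that $Z=\{z\}$ with $\ell_z=1$.

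Identify $R_0$ with $\{-1,0,1\}$ or $\{0,1\}^2$. For the values of $\Delta$ under consideration, (3.4) gives
$$\ell(X),\ell(Y)\ge c-\lfloor\Delta/2\rfloor>\Delta/3.$$
Let $u\in(Q/v)\cap V(R_0)$. In the segment case, (3.2) gives $|u|\ell_y\le\Delta$. In the square case, it gives $|\det(u,x_1-x_2)|\,\ell(X)\le\Delta$, and likewise for $Y$. Thus in both cases
$$|u|_1\le2.\tag{6.1}$$
Write $L(u)$ and $M(u)$ for the length and midpoint of the full range of heights of $Q$ over $u$. Note that $2M(u)\equiv L(u)\pmod2$.

**Case A: $Z=\emptyset$ and $R$ is a segment.** Inequality (3.2) gives $L(2)\le\Delta/2$ and
$$L(2)+2L(1)+2|M(2)-2M(1)|\le2\Delta.$$
Primitive vectors over $2$ have odd height. Hence
$$\varepsilon(Q)\le1+(L(1)+1)+(L(2)/2+1)\le\Delta+3.$$
Suppose $\varepsilon(Q)=\Delta+3$. Then both extreme heights over $2$ are odd. Also, the top height over $2$ minus twice the bottom height over $1$ equals $\Delta$. So $\Delta$ is odd, and $L(2)=\ell(X)=(\Delta-1)/2$ is even. Thus $\Delta\equiv1\pmod4$. Since $\beta=\varepsilon(Q)-3-c$, the required bounds follow.

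**Case B: $Z=\emptyset$ and $R$ is a square.** Let $f_1=(1,0)$, $f_2=(0,1)$, $g_1=(1,1)$ and $g_2=(1,-1)$. Put
$$\sigma=L(g_1)+L(g_2),\qquad m_1=M(g_1)+M(g_2),\qquad m_2=M(g_1)-M(g_2).$$
We have $\sigma\ge c$ and $L(f_i)\ge c/2$. With the basis $g_1,g_2$, inequality (3.2) gives $L(g_i)\le\Delta/2$ and
$$L(f_i)+\sigma/2+|2M(f_i)-m_i|\le\Delta,\tag{6.2}$$
$$\sigma+2|h-m_i|\le\Delta\quad\text{for }(2f_i,h)\in Q.\tag{6.3}$$
Let $O_i$ be the number of odd $h$ with $(2f_i,h)\in Q$. By (6.3), $O_i\le1$. If $O_i=1$, then (3.2) with the basis $2f_i,f_{3-i}$ gives $L(f_{3-i})\le\Delta/2$.

Put $N_i=L(f_i)+O_{3-i}$. By (6.1), $\varepsilon(Q)=5+\sigma+N_1+N_2$. Hence
$$\beta=\sigma+N_1+N_2-2c-1.$$

*Suppose $4\mid\Delta$.* Then $\sigma=\Delta$. By (6.2), $L(f_i)=\Delta/2$, and $m_i=2M(f_i)$ is even. Thus $O_i=0$ by (6.3), and $\beta=-1$.

*Suppose $\Delta$ is odd.* Then $L(g_i)=(\Delta-1)/2$ and $N_i\le(\Delta+1)/2$, so $\beta\le1$.

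If moreover $\Delta\equiv3\pmod4$, then $m_1,m_2$ are integers with odd sum. Choose $i$ with $m_i$ odd. Then $O_{3-i}=0$ by (6.3). If $L(f_i)$ were the even number $(\Delta+1)/2$, then (6.2) would make $m_i=2M(f_i)$ even. So $N_i\le(\Delta-1)/2$ and $\beta\le0$.

*Suppose $\Delta\equiv2\pmod4$.* Then (6.2) and $L(f_i)\ge c/2$ give $L(f_i)=\Delta/2$, which is odd. Also $L(g_j)=\Delta/2$ for some $j$. Apply (3.2) to $2f_i=\pm2g_j\pm2f_{3-i}$. Any height over $2f_i$ must equal $\pm2M(g_j)\pm2M(f_{3-i})$, which is even. So $O_1=O_2=0$.

If $\sigma=\Delta$, then (6.2) makes both $m_i$ odd, although $m_1+m_2=2M(g_1)$ is odd. Therefore $\sigma=\Delta-1$ and $\beta=0$.

**Case C: $Z=\{z\}$ and $\ell_z=1$.** Here $c=\Delta-1$, and (3.4) and (3.5) are tight. Thus, for some integer $t$,
$$\Delta=4t+2,\qquad\ell_{x_1}=\ell_{x_2}=t,\qquad\kappa=0.$$
Also $\ell_{y_1}=\ell_{y_2}=t$ for a square, and $\ell_y=2t$ for a segment.

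Since $\kappa=0$, a real shear and a translation centre every fibre of $P$ at height $0$. Determinants are unchanged, and lattice heights over a fixed vector still differ by integers. We show that every primitive $(u,h)\in Q$ with $u\ne0$ lies in $P-P$.

Suppose first that $u\notin V(R_0)$. The part of $P$ over $R_0$ has $D\ge4t>\Delta/2$. By (2.1), $u=\pm(z-p)$ for a lattice point $p\in\operatorname{aff}R_0$. Use both $u$ and $z-x$ as basis vectors in the proof of (6.1). This gives $|x-p|_1\le2$ for every $x\in R_0$, so $p\in R_0$.

Together with (6.1), this leaves three possibilities, up to sign and relabelling.

1. $u=x-x'$, with both points in $X\cup Z$ or both in $Y\cup Z$. A path from $x$ to $x'$ through that set extends to a basis of determinant $\pm2$. By (3.2), $2|h|\le\ell_x+\ell_{x'}$. Hence $(u,h)\in P-P$.

2. $u=x_1-y_1=\frac12(x_1-z)+\frac12(z-x_2)+\frac12(y_2-y_1)$, where the last term is absent for a segment. Now (3.2) gives $2|h|\le\ell_{x_1}+\ell_{y_1}+1$. Since heights differ by integers, $(u,h)\in P-P$.

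3. $R_0$ is a square and $u=2(x_1-y_1)$. The same basis gives $2|h|+4t+2\le\Delta$, so $h=0$. Then $(u,h)$ is twice an edge of $P$, and is not primitive.

It remains to count the directions of $P-P$. For a square, $d=4$ and there are $(8t+5)+4(t+2)=12t+13$ directions. For a segment, $d=3$ and there are $1+(3t+1)+t+(4t+6)=8t+8$ directions. Since $c=4t+1$, both counts give $\beta=0$.

This completes the proof of Theorem 1. ∎
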